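# Breached pair superfluidity: stability against nonuniform pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A breached pair superfluid with two Fermi surfaces is thought to be stabilized by a large mass ratio together with an interaction that falls off quickly in momentum. I test this criterion for local pair potentials by minimizing the zero-temperature BCS functional over all periodic states. The criterion is not sufficient. An explicit, modest mass ratio makes the interior gap state unstable, and the published Gaussian example with mass ratio 50 lies in the unstable range. The criterion is not necessary either. For any masses, including equal ones, I construct a smooth short-range potential and prove that its unique mean-field ground state is a breached pair state with two Fermi surfaces.

## 1. Introduction

Two species of fermions with different Fermi momenta cannot all pair in the BCS manner. The problem arises in superconductors in a Zeeman field, in dense quark matter and in cold atomic mixtures. The system may separate in space [1], or it may form a modulated Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) condensate [2]. It may also stay uniform and keep the excess fermions in an unpaired shell of momentum space. This last possibility goes back to Sarma [3]. It was developed by Liu, Wilczek and Gubankova as interior gap, or breached pair (BP), superfluidity [4,5].

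Liu's review [6] concludes that a stable BP phase needs (a) a large mass ratio and (b) an attraction whose range in momentum is smaller than the Fermi surface mismatch. This rests on the work of Forbes, Gubankova, Liu and Wilczek [7], who compared uniform isotropic states. For a local potential their comparison was numerical.

Here I keep their mean-field functional for a local potential and admit all periodic states. These include FFLO crystals of any structure and, in the limit of large period, phase separation. The outcome depends on where the pairs sit. Pairs inside the breach are made of holes, and their negative mass destabilizes the state. A sufficiently stiff condensate outside the breach stabilizes it at any mass ratio.

## 2. Aspects of breached pair stability

Consider a minority species $a$ and a majority species $b$ in three dimensions, with
$$\epsilon_\sigma(k)=\frac{k^2}{2m_\sigma}-\mu_\sigma=\frac{k^2-p_\sigma^2}{2m_\sigma},\qquad 0<p_a<p_b .$$
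They interact through a bounded, rapidly decaying radial potential $V(r)$. I use units in which $1/2m_a+1/2m_b=1$, and write
$$\kappa=\frac{m_b}{m_a},\qquad \epsilon^\pm=\frac{\epsilon_a\pm\epsilon_b}{2},\qquad \int_k=\int\frac{d^3k}{(2\pi)^3}.$$
Then $2\epsilon^+=k^2-k_0^2$, with $k_0^2=(\kappa p_a^2+p_b^2)/(\kappa+1)$.

A *state* is a Nambu density matrix
$$\Gamma=\begin{pmatrix}\gamma_a&\alpha\\ \alpha^\dagger&1-\gamma_b\end{pmatrix},\qquad 0\le\Gamma\le1,$$
that is periodic with respect to some lattice and has finite particle and kinetic energy densities. Let $\tau$ be the trace per unit volume and $\langle\cdot\rangle$ the spatial average. The grand potential density is
$$\Omega(\Gamma)=\tau(\epsilon_a\gamma_a)+\tau(\epsilon_b\gamma_b)+\int d^3r\,V(r)\,\big\langle|\alpha(x,x-r)|^2\big\rangle .\tag{1}$$
A state is *unstable* if some other state has lower $\Omega$.

I use one letter for a translation-invariant operator, its kernel (argument $r$) and its symbol (argument $k$). Given a real radial gap function $\Delta$, set
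$$H=\begin{pmatrix}\epsilon_a&-\Delta\\-\Delta&-\epsilon_b\end{pmatrix},\qquad E=\sqrt{(\epsilon^+)^2+\Delta^2},\qquad e=E-\epsilon^-,$$
$$u^2,v^2=\tfrac12\left(1\pm\epsilon^+/E\right),\qquad uv=\Delta/2E .$$
The eigenvalues of $H(k)$ are $E+\epsilon^-$ and $-e$, and $e\,(E+\epsilon^-)=\epsilon_a\epsilon_b+\Delta^2$.

Suppose that $E+\epsilon^->0$ everywhere, and that $e<0$ exactly in a shell $k_-<k<k_+$, the breach. Then $p_a\le k_-<k_+\le p_b$. Put
$$\Gamma_0(k)=0\ \text{ in the breach},\qquad \Gamma_0(k)=\begin{pmatrix}v^2&uv\\uv&u^2\end{pmatrix}\ \text{ elsewhere}.\tag{2}$$
This is the density matrix of the BP wavefunction of [6]. I call it a *BP state* if $\Delta\not\equiv0$ and the gap equation $\Delta(r)=-V(r)\alpha_0(r)$ holds. In that case, for every $\Gamma$,
$$\Omega(\Gamma)-\Omega(\Gamma_0)=\tau\big(H(\Gamma-\Gamma_0)\big)+\int d^3r\,V\,\big\langle|\alpha-\alpha_0|^2\big\rangle .\tag{3}$$

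The densities of interior hole pairs and of exterior particle pairs are
$$n_{\rm in}=\int_{k<k_-}u^2,\qquad n_{\rm out}=\int_{k>k_+}v^2 .$$
With $n_+=k_+^3/6\pi^2$, the majority density is $n_b=n_+-n_{\rm in}+n_{\rm out}$. The interior gap state has a heavy majority and $n_{\rm in}\gg n_{\rm out}$.

**Instability with a heavy majority.** The mechanism of [7] uses a heavy species and a gap that has fallen off at that species' Fermi surface. When the heavy species is the majority, these ingredients cause an instability.

**Theorem 1.** *Let $V\le0$, and let $\Gamma_0$ be a BP state with $|\Delta(k)|\le|\Delta(k_+)|$ for all $k\ge k_+$. Then $\Gamma_0$ is unstable toward a Fulde–Ferrell state of arbitrarily small momentum in each of the following cases:*

*(i) $m_b\ge m_a$ and $n_{\rm in}\ge n_{\rm out}$;*

*(ii) the masses satisfy*
$$\frac{m_b}{m_a}-\frac{m_a}{m_b}\ \ge\ 3\left(1-\frac{p_a^2}{p_b^2}\right).\tag{4}$$

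Condition (4) holds for every mismatch once $m_b/m_a\ge(3+\sqrt{13})/2\approx3.303$. For a small mismatch the threshold is close to 1.

*Proof.* In (2), move the outer edge of the breach to $k=k_++\delta\cos\vartheta$, keeping the functions $u$ and $v$. Blocking a mode costs $e(k)$ in the first term of (3), and the second term is nonpositive. Hence $\Omega$ rises by at most
$$\frac{n_+e'(k_+)}{2k_+}\,\delta^2+o(\delta^2).$$
Blocking a mode raises $\gamma_b$ by $u^2$. The deformed state therefore has $\int_k k_z\gamma_b=u_+^2n_+\delta+o(\delta)$, where $u_+=u(k_+)$.

Now conjugate this state by $\mathrm{diag}(1,e^{iqz})$. This leaves $|\alpha(x,y)|$ unchanged, and hence also the interaction energy. For $q=O(\delta)$ the kinetic energy changes by
$$\frac{q\,u_+^2n_+\delta}{m_b}+\frac{n_bq^2}{2m_b}+o(\delta^2).$$
Optimizing over $q$ lowers $\Omega$ unless
$$\frac{m_b\,e'(k_+)}{k_+}\ \ge\ \frac{u_+^4\,n_+}{n_b}.\tag{5}$$

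Assume (5). In both cases $\kappa\ge1$. Differentiation gives
$$e'=\frac{u^2k}{m_b}-\frac{v^2k}{m_a}+\frac{(\Delta^2)'}{2E},$$
and $(\Delta^2)'(k_+)\le0$ by hypothesis. Therefore $u_+^2-\kappa v_+^2\ge u_+^4n_+/n_b$. It follows that $t=v_+^2/u_+^2<1/\kappa$ and, with $c=\kappa-1$,
$$n_{\rm out}-n_{\rm in}\ \ge\ n_+\,\frac{t\,(c+\kappa t)}{(1+t)(1-\kappa t)} .\tag{6}$$
Since $t<1$, we have $\epsilon^+>0$ for $k\ge k_+$.

If $t=0$, then $\Delta$ vanishes beyond $k_+$, so $n_{\rm out}=0$. By (6), $n_{\rm in}=0$ as well. Thus $\alpha_0=0$ and $\Delta\equiv0$, which is excluded. So $t>0$, and (6) contradicts (i).

For (ii), use $v^2\le\Delta^2/4(\epsilon^+)^2$ for $k\ge k_+$. At $k_+$ the right side equals $t/(1-t)^2$. Put $z=k_0^2/k_+^2\in(0,1)$ and substitute $k=k_+/y$. Then
$$n_{\rm out}\le\frac{3n_+t}{(1-t)^2}\int_0^1\frac{(1-z)^2\,dy}{(1-zy^2)^2}\le\frac{3(1-z)\,n_+t}{(1-t)^2},$$
where the second step uses $y^2\le y$. Because $k_+\le p_b$, condition (4) implies $3(1-z)\le c$. Hence $n_{\rm out}\le c\,n_+t/(1-t)^2$. This contradicts (6), since
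$$(c+\kappa t)(1-t)^2-c(1+t)(1-\kappa t)=t\left[(1+t)c^2-(1-t^2)c+(1-t)^2\right]>0 .$$
The bracket is positive because its discriminant in $c$ is $(1-t)^2(1+t)(t-3)<0$. ∎

**The Gaussian potential.** For the model of [7], the hypothesis on the gap follows from a bound on the coupling. Let $w=k_+-k_-$.

**Corollary.** *Let $V=-\lambda e^{-r^2/2R^2}$ with $\lambda>0$, and assume (4). Then every BP state with*
$$\lambda<2\epsilon^+(k_+)\,\frac{\sqrt{2\pi}\,Rw}{1+\sqrt{2\pi}\,Rw}\tag{7}$$
*is unstable.*

*Proof.* If $\alpha_0(k)$ changes sign, replacing it by $|\alpha_0(k)|$ lowers $\Omega$. So assume $\alpha_0(k)\ge0$. The gap equation reads $\Delta=\lambda W*\alpha_0$, where $W\propto e^{-R^2k^2/2}$ has unit integral. Thus $\Delta$ is positive and tends to zero at infinity.

Suppose its maximum over $k\ge k_+$ is attained at some $k_*>k_+$. Write $\Delta=\Delta_{\rm in}+\Delta_{\rm out}$ for the contributions from the two sides of the breach, and put $g=\lambda/2\epsilon^+(k_+)$. For $k>k_+$ we have $\lambda\alpha_0\le g\Delta(k_*)$. So, at $k_*$,
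$$\Delta_{\rm out}\le g\Delta,\qquad \Delta_{\rm out}'\le g\Delta\int(\partial_zW)_+=\frac{gR\,\Delta}{\sqrt{2\pi}}.$$
Differentiating the Gaussian in the interior contribution gives
$$\Delta_{\rm in}'\le-R^2w\,\Delta_{\rm in}\le-R^2w(1-g)\Delta .$$
By (7) the sum of the two derivatives is negative, contradicting $\Delta'(k_*)=0$. The maximum is therefore at $k_+$, and Theorem 1 applies. ∎

The example of [7] has $R=1$, $\kappa=50$, $p_a=10$ and $p_b=13$, so $k_0^2\approx101.35$. Its reported data are $k_-\approx10.3$, $k_+\approx13$ and a gap of about 5 near its peak. I use only the weaker statements
$$10.25\le k_-\le11,\qquad k_+\ge12.9,\qquad \Delta\le10 .$$
With them, the right side of (7) exceeds 53.

To bound $\lambda$, note that $\alpha_0$ is a positive solution of $2E\alpha_0=\lambda W*\alpha_0$ off the breach. Hence $\lambda(f,W*f)\le(f,2Ef)$ for every $f$ supported there. Take $f=1/k$ on $9\le k\le10.25$.

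- The mean of $(\epsilon^+)^2$ over this interval is below 31, so $(f,2Ef)\le22.9\,\|f\|^2$.
- With $\mathsf g$ the standard normal density, and both integrals over the same interval,
$$\frac{(f,W*f)}{\|f\|^2}=\frac1{1.25}\iint\big[\mathsf g(k-k')-\mathsf g(k+k')\big]\,dk\,dk'>0.44 .$$

Thus $\lambda<52.1$, and the reported state is unstable.

**Instability of a wide breach.** Condition (b) excludes interior pairing by itself, whatever the masses and the sign of $V$. Let $\nu=\int_{|q|\ge w}|\hat V(q)|\,d^3q/(2\pi)^3$. This measures the part of the interaction that reaches across the breach.

**Theorem 2.** *A BP state is unstable if $n_{\rm in}>(4m_b\nu/w^2)^2\,n_{\rm out}$. In particular, if $\hat V$ vanishes for $|q|\ge w$, then every BP state with $n_{\rm in}>0$ is unstable.*

*Proof.* The state $\Gamma_0$ is the direct sum of an interior part, zero in the breach, and an exterior part. Conjugate only the interior part by $\mathrm{diag}(1,e^{iq\cdot x})$, with $|q|=w$. The displaced ball stays inside $k\le k_+$, so the result is a state with the same densities.

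Only holes of the majority sea have moved, so the kinetic energy changes by $-n_{\rm in}w^2/2m_b$. The new pair amplitude is
$$\alpha_{\rm in}(x-y)\,e^{-iq\cdot y}+\alpha_{\rm out}(x-y).$$
Its cross term averages to zero in (1). The interaction energy therefore changes by $-2\int V\alpha_{\rm in}\alpha_{\rm out}$. By Young's inequality this is at most
$$2\nu\,\|\alpha_{\rm in}\|\,\|\alpha_{\rm out}\|\le2\nu\sqrt{n_{\rm in}n_{\rm out}} .$$
Under the hypothesis the total change is negative. ∎

**A stable phase at every mass ratio.** These results suggest looking for a gap that grows beyond the outer Fermi surface.

**Theorem 3.** *Fix any masses, any $0<p_a<p_b$, and any*
$$0<\Delta_*<\frac{p_b^2-p_a^2}{4\sqrt{m_am_b}} .$$
*For every sufficiently small $\ell>0$ there is a smooth radial potential $V$, supported in $r\le\ell$, with the following properties.*

*(i) The minimizer of $\Omega$ among all periodic states is unique up to a constant phase of $\alpha$. It is a BP state with two Fermi surfaces and nonzero Fermi velocities.*

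*(ii) As $\ell\to0$, its gap tends to $\Delta_*$ uniformly on bounded sets of momenta.*

*(iii) With $V$ fixed, (i) remains true in an open neighborhood of $(\mu_a,\mu_b)$.*

The stated range of $\Delta_*$ is exactly the range in which a constant gap gives two Fermi surfaces. Every such Sarma spectrum is therefore a limit of ground state spectra.

The proof shows that the exterior condensate has stiffness of order $1/\ell$, while the Fermi surfaces respond with a strength of order 1. From here on, $c$, $C$ and the constants in $\lesssim$ are positive and independent of $\ell$, of the state and of its period.

**Construction of the potential.** Let $\varphi(r)\propto\exp[-1/(1-r^2)]$ for $r<1$ and $\varphi=0$ otherwise, with $\int\varphi=1$. Choose
$$\Delta(k)=(\Delta_*+\ell k^2)\,\hat\varphi(\ell k).$$
For all $j$ and $n$,
$$|\nabla^j\Delta(k)|\lesssim(1+\ell k^2)(1+k)^{-j}(1+\ell k)^{-n}.\tag{8}$$
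On bounded sets, $\Delta\to\Delta_*$ together with all derivatives. So for small $\ell$ the function $\epsilon_a\epsilon_b+\Delta^2$ has exactly two zeros $k_\pm$, both uniformly simple. Define $\Gamma_0$ by (2).

Put $\Phi(r)=\ell^{-2}\varphi(r/\ell)$ and $U=\varphi*(4\pi r)^{-1}$. The function
$$\omega(r)=\Phi(r)+\Delta_*\ell^{-1}U(r/\ell)$$
has Fourier transform $\Delta(k)/k^2$. It is positive, and it is at least $c/\ell$ for $r\le\ell$.

For $k\ge p_b+1$ we have $\alpha_0(k)-\Delta/k^2=O(|\Delta|k^{-4}+|\Delta|^3k^{-6})$. Together with (8) and $|\alpha_0(k)|\le\frac12$, this gives
$$\sup_r|\alpha_0(r)-\omega(r)|+\|\alpha_0-\Phi\|_2+\Big\|\frac{\alpha_0(k)}{1+k}\Big\|_2+\|\gamma_a^0\|_2\lesssim1,\qquad \|\alpha_0\|_2^2\asymp\frac1\ell .\tag{9}$$
In particular, $\alpha_0(r)$ is smooth and positive on the support of $\Delta(r)$. Define
$$V(r)=-\frac{\Delta(r)}{\alpha_0(r)}=\frac{\nabla^2\omega}{\omega}\,\big(1+O(\ell)\big)\quad\text{for } r\le\ell,\tag{10}$$
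and $V=0$ elsewhere. The gap equation holds by construction.

Since $\nabla^2\varphi/\varphi\to+\infty$ as $r\to1$, this potential is a well surrounded by a barrier. Its negative part is $O(\ell^{-2})$ and is supported in $r\le r_0\ell$ for a fixed $r_0<1$.

**Lemma 1.** *There is $c_1\in(0,1)$ such that $\int V|f|^2\ge-(1-c_1)\int|\nabla f|^2$ for all $f\in H^1$ orthogonal to $\Phi$.*

*Proof.* Rescale lengths by $\ell$, so that $\omega$ becomes a multiple of $\tilde\omega=\varphi+\ell\Delta_*U$. Let $\tilde V=\nabla^2\tilde\omega/\tilde\omega$ and $h=f/\tilde\omega$. Integration by parts gives
$$I:=\int|\nabla f|^2+\tilde V|f|^2=\int\tilde\omega^2|\nabla h|^2\ge\int\varphi^2|\nabla h|^2 .$$

The function $-\log\varphi^2$ has Hessian at least 4 on the unit ball. The Brascamp–Lieb variance inequality [8] therefore gives
$$\int\varphi^2|h-h_0|^2\le\tfrac14\int\varphi^2|\nabla h|^2,$$
where $h_0$ is the mean of $h$ with weight $\varphi^2$. Orthogonality says that $\int\varphi\tilde\omega h=0$. Hence
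$$|h_0|\int\varphi\tilde\omega=\Big|\int\varphi\tilde\omega\,(h-h_0)\Big|\lesssim I^{1/2}.$$

It follows that $\int\tilde V_-|f|^2\lesssim\int\varphi^2|h|^2\lesssim I$. Rearranging,
$$\int\tilde V_-|f|^2\le(1-c)\int\big(|\nabla f|^2+\tilde V_+|f|^2\big).$$
For small $\ell$, this margin absorbs the factor $1+O(\ell)$ in (10). ∎

**An exact rearrangement of the energy.** Let $A=p_b+3$. Fix two smooth, radial, nonincreasing momentum cutoffs with values in $[0,1]$.

- The cutoff $\chi$ equals 1 exactly for $k\le A$, and vanishes exactly for $k\ge2A$.
- The cutoff $\eta$ equals 1 for $k\le5A/4$, and vanishes for $k\ge7A/4$.

Thus $\eta\lesssim\chi$, and $1-\chi\ge c$ on the support of $1-\eta$. Define
$$K_\sigma=(1-\chi)\,\epsilon_\sigma\frac{E}{\epsilon^+}=\frac{k^2}{2m_\sigma}+\beta_\sigma,\qquad D=\chi\Delta,\qquad d=\int_kD\,\alpha_0 .$$
Then $K_\sigma\ge0$. By (8),
$$|\beta_\sigma|+|\nabla\beta_\sigma|\lesssim1,\qquad|\nabla^2\beta_\sigma|\lesssim(1+k)^{-4}+\ell^2.\tag{11}$$

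Let $M=m_a+m_b$ and $\theta_\sigma=m_\sigma/M$. Write kernels in the variables $X=\theta_ax+\theta_by$ and $r=x-y$, and expand them over the reciprocal lattice:
$$B(X,r)=\sum_Qe^{iQ\cdot X}B_Q(r).$$
I use the inner product $(B,B')=\tau(B^\dagger B')$, its norm $\|B\|$, and the weaker norm
$$N(B)^2=\sum_QN(B_Q)^2,\qquad N(f)^2=\int\frac{|f(r)|^2\,d^3r}{(1+r)^6}.$$
The map $B\mapsto K_aB+BK_b$ multiplies $B_Q(k)$ by
$$L_Q(k)=K_a(k+\theta_aQ)+K_b(k-\theta_bQ)=k^2+\frac{Q^2}{2M}+\beta_a(k+\theta_aQ)+\beta_b(k-\theta_bQ).$$
Put $\|B_Q\|_L^2=(B_Q,L_QB_Q)$ and $\|B\|_L^2=\sum_Q\|B_Q\|_L^2$. Since $L_0=2(1-\chi)E$, the gap equation becomes
$$(L_0+V)\alpha_0=-D.\tag{12}$$

Now let $\Gamma$ be any state, and put $\delta\gamma_\sigma=\gamma_\sigma-\gamma_\sigma^0$. The diagonal blocks of $\Gamma-\Gamma^2$ are nonnegative:
$$Z_a=\gamma_a-\gamma_a^2-\alpha\alpha^\dagger\ge0,\qquad Z_b=\gamma_b-\gamma_b^2-\alpha^\dagger\alpha\ge0 .$$
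We have $(1-\chi)\epsilon_\sigma=K_\sigma(1-2\gamma^0_\sigma)$. For each species,
$$\tau\big(K(1-2\gamma^0)\delta\gamma\big)=\tau\big(K[(\gamma-\gamma^2)-(\gamma^0-(\gamma^0)^2)+\delta\gamma^2]\big).$$
Inserting this into (1) and using (12) gives
$$\Omega(\Gamma)-\Omega(\Gamma_0)=S+\sum_\sigma\tau(\chi\epsilon_\sigma\delta\gamma_\sigma)+\sum_Q\big(\alpha_Q,(L_Q+V)\alpha_Q\big)+d,\tag{13}$$
where
$$S=\sum_\sigma\tau\big(K_\sigma(\delta\gamma_\sigma^2+Z_\sigma)\big)\ge0 .$$

Define an order parameter $\psi$ and a remainder $\xi$ by
$$\alpha(X,r)=\psi(X)\,\alpha_0(r)+\xi(X,r),\qquad\int\Phi(r)\,\xi(X,r)\,d^3r=0 .$$
Finite kinetic energy implies $\psi\in H^1_{\rm loc}$. No smallness of $\psi-1$ or of $\xi$ is assumed. I write $\psi\circ f$ for the kernel $\psi(X)f(r)$.

**Stiffness of the condensate.** The next lemma controls the gradient and the modulus of $\psi$.

**Lemma 2.** *The sum over $Q$ in (13) equals $-d\langle|\psi|^2\rangle-2\,\mathrm{Re}(\psi\circ D,\xi)+\mathcal R$, where*
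$$\mathcal R\ge\frac c\ell\langle|\nabla\psi|^2\rangle+c\|\xi\|_L^2-C\ell\,N(\xi)^2 .\tag{14}$$
*Moreover,*
$$\langle(|\psi|-1)^2\rangle\lesssim\ell S+\ell^3\|\xi\|_L^2+\ell^2\langle|\nabla\psi|^2\rangle .\tag{15}$$

*Proof of (14).* By (12), $\mathcal R$ is the sum over $Q$ of
$$|\psi_Q|^2\big(\alpha_0,(L_Q-L_0)\alpha_0\big)+2\,\mathrm{Re}\,\bar\psi_Q\big((L_Q-L_0)\alpha_0,\xi_Q\big)+\big(\xi_Q,(L_Q+V)\xi_Q\big).$$

*First term.* Expand $\beta_\sigma$ in $Q$. The linear part vanishes by parity. The remainder is $O(Q^2)$ by (9), (11) and $|\alpha_0(k)|\le\frac12$. The coefficient of $|\psi_Q|^2$ is therefore at least
$$Q^2\left(\frac{\|\alpha_0\|_2^2}{2M}-C\right)\ge\frac{cQ^2}{\ell}.$$

*Second term.* Since $\xi_Q\perp\Phi$, we may replace $(L_Q-L_0)\alpha_0$ by
$$F_Q=(L_Q-L_0)\alpha_0-\frac{Q^2}{2M}\Phi .$$
By (9) and (11), $\|F_Q/\sqrt{1+k^2+Q^2}\|_2\lesssim|Q|$. Let $\eta_Q(k)=\eta(k+\theta_aQ)\,\eta(k-\theta_bQ)$. On the support of $1-\eta_Q$ we have $L_Q\gtrsim1+k^2+Q^2$. Hence
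$$|((1-\eta_Q)F_Q,\xi_Q)|\lesssim|Q|\,\|\xi_Q\|_L .$$

The part $\eta_QF_Q$ vanishes unless $k\le2A$ and $|Q|\le4A$. Choose a smooth cutoff $\zeta$ equal to 1 for $k\le A-2$ and to 0 for $k\ge A-1$. Because $L_0\zeta=0$, we can write
$$\eta_QF_Q=\eta_QL_Q\,\zeta\alpha_0+G_Q .$$
On the support of $\zeta$, $L_Q$ vanishes when $|Q|\le1$. So the first piece contributes at most $C|Q|\,\|\xi_Q\|_L$.

The function $G_Q$ does not contain the jumps of $\alpha_0$. It is smooth and compactly supported, and it and all its derivatives are $O(|Q|)$. Its kernel decays rapidly, so it contributes at most $C|Q|\,N(\xi_Q)$.

The second term is thus bounded by $C|Q|\,|\psi_Q|\,\big(\|\xi_Q\|_L+N(\xi_Q)\big)$.

*Third term.* We have $L_Q\ge k^2-C$. Split $\xi_Q=\xi^<+\xi^>$ with a smooth momentum cutoff at a fixed radius, large enough that
$$\|\nabla\xi^>\|_2^2\le(1+c_1/4)\,\|\xi_Q\|_L^2 .$$
The part $\xi^<$ is the convolution of $\xi_Q$ with a fixed Schwartz function. So it and its gradient are $O(N(\xi_Q))$ on the unit ball.

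Let $J(r)$ be a smooth bump equal to 1 on the unit ball, and put $f=\xi^>+J(r/\ell)\,\xi^<$. Then $f=\xi_Q$ for $r\le\ell$, so $f\perp\Phi$. Also
$$\|\nabla f\|_2\le\|\nabla\xi^>\|_2+C\ell^{1/2}N(\xi_Q).$$
Lemma 1 now gives
$$(\xi_Q,V\xi_Q)\ge-(1-c_1/4)\,\|\xi_Q\|_L^2-C\ell\,N(\xi_Q)^2 .$$

For small $\ell$, the Cauchy–Schwarz inequality absorbs the second term into the other two, at the price of another $C\ell N(\xi_Q)^2$. This proves (14).

*Proof of (15).* Take a normalized wave packet $f(k)=\ell^{3/2}F(\ell k)$, with $F$ smooth and supported in an annulus on which $\hat\varphi\ge\frac12$. Then
$$t_0:=\|\alpha_0(k)f(k)\|_2\asymp\ell,\qquad|f(k)|^2\lesssim\ell^5K_a(k).$$
Let $f_z$ be its translate to the point $z$. Averaging over $z$ gives, for periodic $B$,
$$\langle\|Bf_z\|^2\rangle=\tau(B|f|^2B^\dagger)\lesssim\ell^5\,\tau(BK_aB^\dagger).\tag{16}$$

From the definition of $Z_a$,
$$\|\alpha^\dagger f_z\|^2+\|Z_a^{1/2}f_z\|^2=\big(f_z,(\gamma_a-\gamma_a^2)f_z\big)=t_0^2+O(\|\delta\gamma_af_z\|).$$
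Hence
$$\big|\,\|\alpha^\dagger f_z\|-t_0\big|\lesssim t_0^{-1}\|\delta\gamma_af_z\|+\|Z_a^{1/2}f_z\|.$$
By (16), the mean square of this quantity is $O(\ell^3S)$.

Next compare $\alpha^\dagger f_z$ with $\overline{\psi(z)}\,\alpha_0f_z$, whose norm is $|\psi(z)|\,t_0$. By (16), the contribution of $\xi$ to their difference has mean square $O(\ell^5\|\xi\|_L^2)$. The rest has mean square
$$\sum_Q|\psi_Q|^2\,\big\|\alpha_0(k+\theta_bQ)f(k+Q)-\alpha_0(k)f(k)\big\|_2^2 .$$
The norm appearing here is $O(\ell^2|Q|)$:

- If $\ell|Q|$ is below a small constant, all momenta involved are of order $1/\ell$. There $|\alpha_0|\lesssim\ell$ and $|\nabla\alpha_0|\lesssim\ell^2$, while $\|\nabla_kf\|_2\lesssim\ell$.
- Otherwise the norm is at most $2\sup_k|f(k)|\,\|\alpha_0\|_2\lesssim\ell\lesssim\ell^2|Q|$.

Adding the three estimates and dividing by $t_0^2$ proves (15). ∎

**Response of the Fermi surfaces.** The gapless modes cannot be controlled by an excitation gap. They are controlled by the following variant of the positive-density Lieb–Thirring inequality of Frank, Lewin, Lieb and Seiringer [9]. The proof follows their method, which uses an idea of Rumin [10].

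**Lemma 3.** *Let $0\le\Gamma'\le1$ be periodic. Put $Y=\Gamma'-\Gamma_0$ and $\mathcal D=\tau(\chi HY)$. Then $\mathcal D\ge0$ and $N(\eta Y\eta)^2\lesssim\mathcal D$.*

*Proof.* Split $Y$ into blocks with respect to the positive and negative spectral subspaces of $H$. Then $0\le Y^{++}\le1$ and $0\le-Y^{--}\le1$. The inequality $\Gamma'^2\le\Gamma'$ gives $Y^2\le Y^{++}-Y^{--}$. Thus
$$\mathcal D=\tau\big(\chi|H|(Y^{++}-Y^{--})\big)\ge\tau(\chi|H|Y^2)\ge0 .\tag{17}$$
It suffices to show, for each block and each fixed $r$, that the mean square of the kernel of $\eta Y\eta$ is $O(\mathcal D)$.

*Diagonal blocks.* Let $G=Y^{++}$ or $G=-Y^{--}$, and let $\rho(x)$ be the density of $\eta G\eta$. Let $\rho_t$ be the density of $\eta\Pi_tG\Pi_t\eta$, where $\Pi_t$ projects onto $|H|>t$.

The zeros of $e$ are simple, so $\int_k\eta^2\,\mathrm{tr}(1-\Pi_t)\le Ct$. The triangle inequality and $G\le1$ then give $\sqrt\rho\le\sqrt{\rho_t}+\sqrt{Ct}$. Hence
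$$\mathcal D\gtrsim\tau(\eta^2|H|G)=\int_0^\infty\langle\rho_t\rangle\,dt\ge\int_0^\infty\big\langle(\sqrt\rho-\sqrt{Ct})_+^2\big\rangle\,dt=\frac{\langle\rho^2\rangle}{6C}.$$
The required bound follows from $|(\eta G\eta)(x,y)|^2\le\rho(x)\rho(y)$.

*Off-diagonal blocks.* Apply Parseval's identity in $X$ and the Cauchy–Schwarz inequality in $k$. By (17), the mean square is at most $C\mathcal D\,\sup_Q\Lambda(Q)$, where
$$\Lambda(Q)=\sum_{i,j}\int_k\frac{\eta(k)\,\eta(k')\,\mathbf 1[E_i(k')>0>E_j(k)]}{|E_i(k')|+|E_j(k)|},\qquad k'=k+Q,$$
and $E_i$ are the eigenvalues of $H$.

The integrand is bounded unless both eigenvalues belong to the branch $-e$ and both momenta are near a Fermi sphere. That case does not contribute at $Q=0$. For $Q\ne0$, use $|k|$ and $|k'|$ as variables. The measure is at most $C|Q|^{-1}\,d|k|\,d|k'|$, restricted to $\big||k|-|k'|\big|\le|Q|$.

- If the momenta are near the same sphere, they lie on opposite sides of it. The denominator is then at least $c\big||k|-|k'|\big|$. The double integral is $O(|Q|)$, which cancels the factor $|Q|^{-1}$.
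- If they are near different spheres, then $|Q|\ge c$, and the singularity is integrable in two variables.

So $\Lambda$ is uniformly bounded. ∎

**Proof of Theorem 3.** Put
$$\mathcal G=\big\langle|\nabla\psi|^2+(|\psi|-1)^2\big\rangle .$$
We remove the local phase of $\psi$ in a way that allows for vortices. Let $s=\psi/\max(|\psi|,\tfrac12)$. Then
$$|s|\le1,\qquad|\nabla s|\le2|\nabla\psi|,\qquad|\psi-s|^2+1-|s|^2\le5(|\psi|-1)^2 .$$
At fixed $r=x-y$ it follows that
$$\big\langle|\psi(X)-s(x)|^2\big\rangle+\big\langle\mathrm{Re}\,[1-\bar s(x)s(y)]\big\rangle+\big\langle|1-\bar s(x)s(y)|^2\big\rangle\lesssim(1+r^2)\,\mathcal G .\tag{18}$$
Here we used
$$|1-\bar s(x)s(y)|^2\le2\,\mathrm{Re}\,[1-\bar s(x)s(y)]=|s(x)-s(y)|^2+2-|s(x)|^2-|s(y)|^2 .$$

Let $\mathbf s=\mathrm{diag}(s,1)$ and $\Gamma'=\mathbf s^\dagger\Gamma\mathbf s$. Then $0\le\Gamma'\le1$. Define $\mathcal D$ as in Lemma 3, and set
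$$\mathcal P=S+\|\xi\|_L^2+\ell^{-1}\langle|\nabla\psi|^2\rangle+\mathcal D .$$
All four terms are nonnegative. By (15),
$$\mathcal G\lesssim\ell\,\mathcal P.\tag{19}$$

*Step 1.* We show that
$$N(\delta\gamma_a)^2+N(\xi)^2\lesssim\mathcal P .\tag{20}$$
By (18), $\|\mathbf s\eta\mathbf s^\dagger-\eta\|^2\lesssim\mathcal G$. Moreover
$$(\mathbf s\eta\mathbf s^\dagger)\,\Gamma\,(\mathbf s\eta\mathbf s^\dagger)=\mathbf s\,\eta\Gamma'\eta\,\mathbf s^\dagger,$$
and all the operators here are contractions. Lemma 3 therefore gives
$$N\big(\eta\Gamma\eta-\mathbf s\,\eta^2\Gamma_0\,\mathbf s^\dagger\big)^2\lesssim\mathcal G+\mathcal D .$$

The kernel of $\eta^2\Gamma_0$ is bounded. By (18), we may thus replace the upper blocks of $\mathbf s\,\eta^2\Gamma_0\,\mathbf s^\dagger$ by $\eta^2\gamma_a^0$ and $\psi\circ(\eta^2\alpha_0)$, with an error $O(\mathcal G^{1/2})$ in the norm $N$. Because $\|(\eta_Q-\eta^2)\alpha_0\|_2\lesssim|Q|$, the second of these can in turn be replaced by $\eta(\psi\circ\alpha_0)\eta$. Hence
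$$N(\eta\,\delta\gamma_a\,\eta)^2+N(\eta\xi\eta)^2\lesssim\mathcal G+\mathcal D .$$
The choice of cutoffs gives
$$\|\delta\gamma_a-\eta\,\delta\gamma_a\,\eta\|^2\lesssim S,\qquad\|\xi-\eta\xi\eta\|^2\lesssim\|\xi\|_L^2 .$$
This proves (20).

*Step 2.* Written out,
$$\mathcal D=\tau\big(\chi\epsilon_a(\bar s\gamma_as-\gamma_a^0)\big)+\tau(\chi\epsilon_b\,\delta\gamma_b)-2\,\mathrm{Re}(sD,\alpha)+2d .$$
Comparison with (13) and Lemma 2 gives the identity
$$\Omega(\Gamma)-\Omega(\Gamma_0)=S+\mathcal R+\mathcal D+\mathcal E_1+\mathcal E_2,$$
where
$$\mathcal E_1=\mathrm{Re}\int d^3r\,(\chi\epsilon_a)(r)\,\big\langle[1-\bar s(x)s(y)]\,\gamma_a(x,y)\big\rangle,$$
$$\mathcal E_2=-2\,\mathrm{Re}(\psi\circ D-sD,\xi)-\int d^3r\,D(r)\,\alpha_0(r)\,\big\langle|\psi(X)-s(x)|^2+1-|s(x)|^2\big\rangle .$$

The kernels of $\chi\epsilon_a$ and $D$ are real and decay rapidly, uniformly in $\ell$. In $\mathcal E_1$ write $\gamma_a=\gamma_a^0+\delta\gamma_a$. The kernel of $\gamma_a^0$ is real, so it meets only the real part of $1-\bar s(x)s(y)$. Using (9), $\|\Phi\|_1=\ell$ and (18)–(20), we obtain
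$$|\mathcal E_1|+|\mathcal E_2|\lesssim\mathcal G+\mathcal G^{1/2}\big(N(\delta\gamma_a)+N(\xi)\big)\lesssim\ell^{1/2}\,\mathcal P .$$
Combining this with (14), (19) and (20) gives, for small $\ell$,
$$\Omega(\Gamma)-\Omega(\Gamma_0)\ \ge\ c\,\mathcal P\ \ge\ \frac{c'}{\ell}\,\big\langle|\nabla\psi|^2+(|\psi|-1)^2\big\rangle .\tag{21}$$

If the left side vanishes, then $\psi$ is a constant phase, and (20) gives $\xi=0$ and $\delta\gamma_a=0$. Also $\chi Y=0$ by (17), and $(1-\chi)\,\delta\gamma_b=0$ because $S=0$. So $\delta\gamma_b=0$. This proves (i), and (ii) holds by construction.

*Step 3.* Fix $\ell$ and $V$, and let $\mu'\to\mu$. Minimize $\Omega_{\mu'}$ over real, radial, translation-invariant states. A minimizer exists, because the kinetic energy is coercive and weakly lower semicontinuous, while the interaction is weakly continuous in $\alpha\in H^1$. The set of states is convex, so the minimizer also minimizes $\tau(H'\Gamma)$, where $H'$ has the gap $\Delta'=-V\alpha'$.

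Its densities remain bounded, so its value of $\Omega_\mu$ tends to $\Omega_\mu(\Gamma_0)$. By (20) and (21), after a choice of sign, $\Delta'\to\Delta$ in $L^2$.

At large $k$ we have $|\alpha'(k)|\lesssim|\Delta'(k)|/k^2$. Since $V$ is smooth and compactly supported, iterating this bound shows that $\Delta'(r)$ is bounded in every Sobolev space. Hence $\Delta'(r)\to\Delta(r)$ in $C_c^\infty$.

For $\mu'$ close to $\mu$, this minimizer is therefore a BP state with two simple Fermi surfaces. Beyond (10) and Lemma 1, which concern the unchanged $V$ and $\Phi$, the argument used only the gap equation and finitely many bounds on $\Delta$ and $\Gamma_0$. These bounds persist, so (21) holds around the new state. This proves (iii). ∎

The results can be summarized as follows.

(a) For an attractive local potential whose gap falls off, a heavy majority satisfying (4) makes the BP state unstable.

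(b) If the interaction cannot transfer momentum across the breach, interior pairing is unstable at every mass ratio.

(c) A BP phase with two Fermi surfaces is nevertheless the unique ground state of a single-band model with a local potential, at every mass ratio.

(d) This phase occupies an open region of chemical potentials. By (21) it has positive stiffness and lies below every FFLO crystal and every phase-separated state.

## 3. Remarks

For a contact interaction, Wu and Yip [11] found that the interior gap state has negative superfluid density. He, Jin and Zhuang [12] studied the dependence on the masses further. Bedaque, Caldas and Rupak [1] and Parish et al. [13] found phase separation. The answer given in [6,7] is that a finite range removes these instabilities. Theorems 1 and 2 show that it does not remove the current instability of the interior gap state. The isotropic comparison in [7] cannot detect the trial states used here.

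Inequality (5) is a superfluid density condition of the familiar kind. Such conditions have been evaluated numerically with momentum-dependent gaps, for example in electron–hole bilayers [14]. The new points on this side are the explicit threshold (4), its application to the Gaussian model, and the finite displacement in Theorem 2.

The idea that a separate stiff condensate can support a Sarma state appears in the two-band model of He and Zhuang [15] and in work on orbital Feshbach resonances [16]. Qi and Zhai [17] suggested that magnetism and pairing can coexist near a narrow Feshbach resonance. The well and barrier in (10) produce a similar reservoir within a single band. Theorem 3 adds a proof of global minimality among nonuniform states.

The rigorous results on spin-imbalanced BCS theory that I know of [18,19] concern the onset of pairing and the order of the transition. The decomposition of $\alpha$ into an order parameter and a remainder is modeled on the derivation of Ginzburg–Landau theory in [20].

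All statements here concern the mean-field functional (1), which keeps only the pairing channel, as in [7]. They do not address correlations beyond it, or the separable cutoff interactions also discussed in [6,7]. The potential in Theorem 3 is specially constructed and has a repulsive barrier. The polarization of its ground state is of order $\ell$. It remains open whether a purely attractive local potential has a globally stable exterior gap phase with a light majority.

## References

1. P. F. Bedaque, H. Caldas and G. Rupak, Phys. Rev. Lett. **91**, 247002 (2003).
2. P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).
3. G. Sarma, J. Phys. Chem. Solids **24**, 1029 (1963).
4. W. V. Liu and F. Wilczek, Phys. Rev. Lett. **90**, 047002 (2003).
5. E. Gubankova, W. V. Liu and F. Wilczek, Phys. Rev. Lett. **91**, 032001 (2003).
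6. W. V. Liu, *Breached pair superfluidity: a brief review*, arXiv:2109.02208.
7. M. M. Forbes, E. Gubankova, W. V. Liu and F. Wilczek, Phys. Rev. Lett. **94**, 017001 (2005), arXiv:hep-ph/0405059.
8. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
9. R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011); Duke Math. J. **162**, 435 (2013).
10. M. Rumin, Duke Math. J. **160**, 567 (2011).
11. S.-T. Wu and S. Yip, Phys. Rev. A **67**, 053603 (2003).
12. L. He, M. Jin and P. Zhuang, arXiv:cond-mat/0604137.
13. M. M. Parish, F. M. Marchetti, A. Lamacraft and B. D. Simons, Phys. Rev. Lett. **98**, 160402 (2007).
14. A. L. Subaşı, P. Pieri, G. Senatore and B. Tanatar, arXiv:0912.3326.
15. L. He and P. Zhuang, arXiv:0805.4699.
16. P. Zou, L. He, X.-J. Liu and H. Hu, arXiv:1802.02703.
17. R. Qi and H. Zhai, arXiv:1112.1282.
18. A. Freiji, C. Hainzl and R. Seiringer, arXiv:1107.0405.
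19. M. Lemm and B. Roos, arXiv:2610.38961.
20. R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).
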